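\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\ex}{{\rm ex}}
\newcommand{\odd}{{\rm odd}}

\title{\bf The minimum order of non-chromatic-$\lambda$-choosable graphs: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a multi-set of positive integers, not all equal to $1$, with sum $k_\lambda$. Let $\phi(\lambda)$ be the least order of a $k_\lambda$-chromatic graph that is not $\lambda$-choosable. The main theorem of Zhu and Zhu in arXiv:2208.02050 states that $\phi(\lambda)=2k_\lambda+\min\{m_\lambda(\odd)+2,\ 3m_\lambda(1)+3\}$, where $m_\lambda(\odd)$ and $m_\lambda(1)$ count the odd integers and the $1$'s in $\lambda$. This statement is false: for $\lambda=\{1,3,3,3\}$ it gives $26$, and there is an example with $25$ vertices. We show that the formula becomes correct for all $\lambda$ when a third term $2m_\lambda(1)+r_\lambda+3$ is added to the minimum, where $r_\lambda$ is the sum of $3\lceil t/3\rceil-t$ over the integers $t\ge2$ in $\lambda$. The proof is short. The only result it quotes is the classification of non-$k$-choosable complete $k$-partite graphs with at most $2k+2$ vertices.

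\medskip
\noindent{\bf Keywords:} $\lambda$-choosability, chromatic-choosable graph, complete multipartite graph, Ohba's conjecture.
\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of colours. An \emph{$L$-colouring} is a proper colouring in which each vertex takes a colour from its own list. The graph is \emph{$k$-choosable} if it has an $L$-colouring whenever all lists have at least $k$ colours, and \emph{chromatic-choosable} if it is $\chi(G)$-choosable. We call the partite sets of a complete multipartite graph its \emph{parts}. A subscript $s\star n$ stands for $n$ parts of size $s$.

Ohba \cite{Ohba} conjectured, and Noel, Reed and Wu \cite{NRW} proved, that graphs with at most $2\chi(G)+1$ vertices are chromatic-choosable. For even $k$, two non-$k$-choosable complete $k$-partite graphs with $2k+2$ vertices appear in \cite{EOOS}. Noel \cite{Noel} conjectured that there are no others, and Zhu and Zhu \cite{ZZk} confirmed this.

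\begin{theorem}[\cite{NRW,ZZk}]\label{thm-known}
Let $G$ be a complete $k$-partite graph with at most $2k+2$ vertices. If $G$ is not $k$-choosable, then $k$ is even and $G$ is $K_{4,2\star(k-1)}$ or $K_{3\star(k/2+1),1\star(k/2-1)}$.
\end{theorem}

X. Zhu \cite{Zhu} introduced a scale of properties between colourability and choosability. Let $\lambda=\{k_1,\ldots,k_q\}$ be a multi-set of positive integers with sum $k_\lambda$. We call $L$ a \emph{$\lambda$-list assignment} if its colours can be split into disjoint sets $C_1,\ldots,C_q$ with $|L(v)\cap C_i|\ge k_i$ for all $v$ and $i$. A graph is \emph{$\lambda$-choosable} if it has an $L$-colouring for all such $L$. When every $k_i$ is $1$, this just means $k_\lambda$-colourable. All other multi-sets are called \emph{non-trivial}.

\begin{definition}
For a non-trivial multi-set $\lambda$, let $\phi(\lambda)$ be the least order of a graph that has chromatic number $k_\lambda$ and is not $\lambda$-choosable.
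\end{definition}

Write $m_\lambda(1)$ for the number of $1$'s in $\lambda$, and $m_\lambda(\odd)$ for the number of odd integers in $\lambda$. Zhu and Zhu \cite{ZZbounds} showed that $\phi(\lambda)-2k_\lambda$ lies between $m_\lambda(1)+2$ and $\min\{m_\lambda(\odd)+2,\ 5m_\lambda(1)+3\}$. The main theorem of their later paper \cite{ZZ} asserts that
\begin{equation}\label{eq-old}
\phi(\lambda)=2k_\lambda+\min\{m_\lambda(\odd)+2,\ 3m_\lambda(1)+3\}
\end{equation}
for every non-trivial $\lambda$. (We refer throughout to the arXiv text of \cite{ZZ}, and have not compared it with later printed versions.) This assertion cannot be proved as it stands, because it has counterexamples.

\begin{example}\label{ex-counter}
\rm Let $\lambda=\{1,3,3,3\}$, for which (\ref{eq-old}) gives $26$. The graph $K_{4\star5,1\star5}$ is $10$-chromatic and has $25$ vertices. Take $13$ colours, split into a set $C_1$ of size $1$ and sets $C_2,C_3,C_4$ of size $4$. For $1\le j\le4$, let the $j$th vertex of each part of size $4$ have all colours except the $j$th colours of $C_2$, $C_3$ and $C_4$. Give each remaining vertex any one of these four lists. This is a $\lambda$-list assignment.

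A part of size $4$ can be monochromatic only in the colour of $C_1$, and distinct parts use disjoint sets of colours. So at least four of the ten parts use two or more colours, and a colouring needs at least $14$ colours. Hence $\phi(\lambda)\le25$.
\end{example}

The step of \cite{ZZ} that fails is in Case 1 of its Section 3. The third ``reducible 4-tuple'' listed there has the entry $|I_2|-1$, which is negative when there is no part of size $2$. In Example~\ref{ex-counter} that reduction needs three parts with $7$ or $8$ vertices in total, but the total is always a multiple of $3$.

To account for this obstruction, let
$$r_\lambda=\sum_{i:\,k_i\ge2}\bigl(3\lceil k_i/3\rceil-k_i\bigr).$$
Thus an integer $k_i\ge2$ contributes $0$, $2$ or $1$ according as $k_i\equiv0$, $1$ or $2\pmod3$. We prove the following theorem.

\begin{theorem}\label{thm-main}
For every non-trivial multi-set $\lambda$ of positive integers,
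$$\phi(\lambda)=2k_\lambda+\min\{m_\lambda(\odd)+2,\ \ 2m_\lambda(1)+r_\lambda+3,\ \ 3m_\lambda(1)+3\}.$$
\end{theorem}

Comparing the middle term with the other two shows exactly when the earlier formula is valid.

\begin{corollary}
Formula (\ref{eq-old}) holds if and only if
$$r_\lambda\ge\min\{m_\lambda(1),\ m_\lambda(\odd)-2m_\lambda(1)-1\}.$$
\end{corollary}

For instance, (\ref{eq-old}) holds when $m_\lambda(1)=0$. If $\lambda$ consists of $a$ ones and at least $2a+1$ threes, then (\ref{eq-old}) is too large by $a$.

Theorem~\ref{thm-known} is the only result we use without proof. It concerns ordinary choosability, and it is also assumed in \cite{ZZ}. Some such input is to be expected, since the case $\lambda=\{k\}$ of Theorem~\ref{thm-main} contains Ohba's conjecture and Noel's conjecture for odd $k$. Unlike \cite{ZZ}, we need neither the bounds of \cite{ZZbounds} nor the descriptions in \cite{EOOS,ZZbad} of the bad list assignments of the two exceptional graphs.

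Two reductions in our lower bound are taken from earlier work. One spends each $1$ of $\lambda$ on a largest part \cite{ZZbounds}. The other spends an odd integer $t$ on $t$ parts having $2t+1$ or $2t+2$ vertices \cite{ZZ}. We find these $t$ parts by a discrete intermediate value argument, which replaces the analysis of 4-tuples in \cite{ZZ} and also covers the case $m_\lambda(1)=0$. The sources of the constructions are given in Section~\ref{sec-general}.

\section{The $m_\lambda(1)=0$ case}\label{sec-zero}

This section proves the lower bound for multi-sets without $1$'s, in a form strong enough to give the general lower bound.

The \emph{excess} of a part $P$ is $|P|-2$, and the excess of a family of parts is the sum of their excesses. So a complete $k$-partite graph $G$ has excess $\ex(G)=|V(G)|-2k$. By Theorem~\ref{thm-known}, $G$ is $k$-choosable in each of the following situations:
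\begin{itemize}
\item[(A)] $\ex(G)\le1$;
\item[(B)] $\ex(G)\le2$ and $k$ is odd;
\item[(C)] $\ex(G)\le2$, and $G$ has a part of size at least $5$ or has no part of size $2$ or $3$.
\end{itemize}

\begin{observation}\label{obs-split}
A $k_\lambda$-choosable graph is $\lambda$-choosable. If $\lambda$ is split into multi-sets $\lambda_1,\ldots,\lambda_p$ and $V(G)$ is split into sets $V_1,\ldots,V_p$ so that each $G[V_j]$ is $\lambda_j$-choosable, then $G$ is $\lambda$-choosable.
\end{observation}

Indeed, the lists of a $\lambda$-list assignment have at least $k_\lambda$ colours. For the second statement, colour $V_j$ from the sets $C_i$ that belong to $\lambda_j$.

\begin{lemma}\label{lem-lower}
Assume $\lambda=\{k_1,\ldots,k_q\}$ with all $k_i\ge2$, and let $k=k_\lambda$ and $c=m_\lambda(\odd)$. Let $G$ be a complete $k$-partite graph whose largest part has size $s$. Then $G$ is $\lambda$-choosable, provided that the following three conditions hold:
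\begin{itemize}
\item[\rm(i)] $\ex(G)\le c+1$;
\item[\rm(ii)] if $s\ge4$, then $\ex(G)\le r_\lambda+2$;
\item[\rm(iii)] if $s\ge5$, then $\ex(G)\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $c$. The graph $G$ is even $k$-choosable if $\ex(G)\le1$, by (A), and this includes the case $c=0$. The same holds if $c=1$, by (i) and (B), and if $s\ge5$, by (iii) and (C). So assume $\ex(G)\ge2$, $c\ge2$ and $s\le4$.

\medskip
\noindent{\bf Case 1}: No part has size $2$ or $3$.
\medskip

Here $G=K_{4\star x,1\star(k-x)}$ with $x\ge1$. By (ii),
$$3x-k=\ex(G)\le r_\lambda+2=3\sum_{i=1}^q\lceil k_i/3\rceil-k+2,$$
and hence $x\le\sum_i\lceil k_i/3\rceil$. So the parts can be divided into $q$ families, where the $i$th family has $k_i$ parts and at most $\lceil k_i/3\rceil$ of them have size $4$. This family has excess at most $3\lceil k_i/3\rceil-k_i\le2$, so it induces a $k_i$-choosable graph by (C). Observation~\ref{obs-split} finishes this case.

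\medskip
\noindent{\bf Case 2}: Some part has size $2$ or $3$.
\medskip

Order the parts so that $|P_1|\le\cdots\le|P_k|$. As $s\le4$ and some part has size $2$ or $3$, we have $|P_{j+1}|-|P_j|\le2$ for all $j<k$. Choose an odd integer $t$ in $\lambda$, with $t\not\equiv1\pmod3$ if possible. We look for $t$ parts of total excess $1$ or $2$.

The last $t$ parts have positive excess, because $\ex(G)>0$. The first $t$ parts have excess at most $2$. For otherwise $|P_t|\ge3$, so each of the other $k-t\ge3(c-1)$ parts has excess at least $1$, and $\ex(G)\ge3c$, contrary to (i). Now pass from the first $t$ parts to the last $t$ parts by steps that replace a member $P_j$ with a non-member $P_{j+1}$. A step raises the excess by at most $2$. Hence the first family in this sequence with positive excess has excess $1$ or $2$. Let $X$ be its union. By (B), $G[X]$ is $t$-choosable.

Let $G'=G-X$ and $\lambda'=\lambda-\{t\}$. Then $\ex(G')\le\ex(G)-1\le c$, so (i) holds for $G'$ and $\lambda'$. Condition (iii) is vacuous. For (ii), assume $G'$ has a part of size $4$, so that $\ex(G)\le r_\lambda+2$.
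\begin{itemize}
\item If $t\not\equiv1\pmod3$, then $r_{\lambda'}\ge r_\lambda-1$, and so $\ex(G')\le r_\lambda+1\le r_{\lambda'}+2$.
\item If $t\equiv1\pmod3$, then by the choice of $t$, each of the $c-1$ odd integers in $\lambda'$ contributes $2$ to $r_{\lambda'}$. So $\ex(G')\le c\le2c\le r_{\lambda'}+2$.
\end{itemize}
By induction $G'$ is $\lambda'$-choosable, and by Observation~\ref{obs-split} $G$ is $\lambda$-choosable.
\end{proof}

\section{The general case}\label{sec-general}

Fix a non-trivial $\lambda=\{k_1,\ldots,k_q\}$, and put $k=k_\lambda$, $a=m_\lambda(1)\ge0$, $c=m_\lambda(\odd)-a$ and $r=r_\lambda$. Theorem~\ref{thm-main} then reads
$$\phi(\lambda)=2k+\min\{a+c+2,\ 2a+r+3,\ 3a+3\}.$$

We begin with the upper bound. The three terms come from graphs whose largest parts have size $3$, $4$ and $5$. In each construction, $C_i$ is a single colour when $k_i=1$. The set $E$ of these $a$ colours is contained in every list.

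The first two graphs come from a standard colour-counting construction (see \cite{NWWZ}), carried out inside each $C_i$. The one with parts of size $3$ was used in \cite{ZZbounds}.

\begin{lemma}\label{lem-34}
There are $k$-chromatic graphs of orders $2k+a+c+2$ and $2k+2a+r+3$ that are not $\lambda$-choosable.
\end{lemma}

\begin{proof}
Let $s\in\{3,4\}$. For each $k_i\ge2$ let $d_i=\lceil k_i/(s-1)\rceil$, and let $d$ be the sum of these numbers. Since $d_i<k_i$ and $\lambda$ is non-trivial, $x=a+d+1$ is at most $k$. The graph $G=K_{s\star x,1\star(k-x)}$ has $k+(s-1)(a+d+1)$ vertices. For $s=3$ we have $2d=k-a+c$, and for $s=4$ we have $3d=k-a+r$. This gives the two stated orders.

For $k_i\ge2$, let $C_i$ have $k_i+d_i$ colours. As $k_i+d_i\le sd_i$, we can split $C_i$ into possibly empty sets $C_{i,1},\ldots,C_{i,s}$ of size at most $d_i$. There are $k+d$ colours altogether. Give the $j$th vertex of each part of size $s$ all colours outside $\bigcup_iC_{i,j}$, and give the other vertices all colours. This is a $\lambda$-list assignment.

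A part of size $s$ can be monochromatic only in a colour of $E$. So at least $x-a=d+1$ of the $k$ parts use two or more colours. A colouring from these lists would therefore need $k+d+1$ colours, which is one too many.
\end{proof}

The third graph, and in essence its lists, are from \cite{ZZ}. We describe the lists by closed walks, and replace the case check given there by a count of weights.

\begin{lemma}\label{lem-5}
The $k$-chromatic graph $K_{5\star(a+1),2\star(k-a-1)}$, of order $2k+3a+3$, is not $\lambda$-choosable.
\end{lemma}

\begin{proof}
Call a step between two elements of $\mathbb Z_5$ \emph{short} if they differ by $\pm1$, and \emph{long} if they differ by $\pm2$. The closed walks
$$0,1,3,2,0\qquad\text{and}\qquad0,1,3,4,1,2,0$$
alternate between short and long steps, starting with a short one. For each $k_i\ge2$, concatenate copies of them to obtain an alternating closed walk $W_i$ with $2k_i$ steps, and let $C_i$ consist of one new colour for each step. Let $A$ be the set of all colours of short steps, and $B$ the set of all colours of long steps. Then $|A\cap C_i|=|B\cap C_i|=k_i$ for $k_i\ge2$, and $|A|=|B|=k-a$.

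Give the two vertices of each part of size $2$ the lists $E\cup A$ and $E\cup B$. Index the vertices of each part of size $5$ by $\mathbb Z_5$. The list of vertex $j$ consists of $E$, the colours of the short steps not incident with $j$, and the colours of the long steps incident with $j$. Since $W_i$ alternates, it has equally many short and long steps incident with $j$. So this list has exactly $k_i$ colours in $C_i$, and we have a $\lambda$-list assignment.

Assume there is a colouring from these lists. Give weight $3$ to each colour of $A$ and weight $2$ to each colour of $B$, for a total of $5(k-a)$. Consider a part $P$ that uses no colour of $E$. If $|P|=2$, then the colours on $P$ have total weight $5$. If $|P|=5$, then the weight of a colour is the number of vertices of $P$ whose lists contain it, so the colours on $P$ have total weight at least $5$. Equality would require one colour of $A$ and one of $B$ that lie in the lists of complementary subsets of $P$. A short step and a long step would then have the same ends, which is impossible. So the weight on $P$ is at least $6$.

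At most $a$ parts use a colour of $E$. Hence at least $k-a$ parts do not, and one of these has size $5$. Together they use weight more than $5(k-a)$, a contradiction.
\end{proof}

It remains to prove the lower bound. Let $G$ be a $k$-chromatic graph with
$$|V(G)|-2k\le\min\{a+c+1,\ 2a+r+2,\ 3a+2\}.$$
By adding edges, we may assume that $G$ is complete $k$-partite. Obtain $H$ from $G$ by deleting $a$ largest parts, and obtain $\lambda'$ from $\lambda$ by deleting all $1$'s. Then $H$ has $k_{\lambda'}$ parts, $m_{\lambda'}(\odd)=c$ and $r_{\lambda'}=r$. Each deleted part is $1$-choosable, so by Observation~\ref{obs-split} it is enough to check the conditions of Lemma~\ref{lem-lower} for $H$ and $\lambda'$.

Let $s$ be the largest size of a part of $H$. If $s\le2$, then $\ex(H)\le0$ and the conditions hold. Otherwise, each deleted part has at least $s$ vertices, so
$$\ex(H)\le\ex(G)-(s-2)a.$$
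The right-hand side is at most $c+1$ if $s\ge3$, at most $r+2$ if $s\ge4$, and at most $2$ if $s\ge5$. These bounds are (i), (ii) and (iii). Thus $G$ is $\lambda$-choosable, and Theorem~\ref{thm-main} is proved.

\end{document}
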